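\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\Large \bf Barriers to direct and stepwise nucleation
and a sharp criterion for Ostwald's step rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent \large \bf Abstract}

\noindent
A stable phase may nucleate directly, or in steps through metastable
phases. We prove an inequality between the barriers on these routes,
within square-gradient theory for one order parameter. It holds at any
supersaturation and for any number of intermediate phases: the Gibbs
surface tension of a direct critical nucleus exceeds the sum of the
Gibbs tensions of the nuclei of the separate steps. Hence the last
step is always easier than direct nucleation. Ostwald's step rule is
obeyed whenever the critical radius of every later step is at least
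$2/3$ of that of every earlier one, and the constant $2/3$ cannot be
lowered. For the model of Tavassoli and Sear we obtain an exact
variational formula for the boundary between the routes, and its
limiting form near the critical point. We also prove that the direct
nucleus always ceases to exist before the spinodal, so its size does
not diverge there.

\section{Introduction} \label{introduction}

A metastable phase decays when a fluctuation carries it over a free
energy barrier. If it is metastable with respect to two phases then
there are two barriers, and they compete. The standard example is a
solution of a globular protein, which can form either a crystal or a
dense liquid. Ostwald observed that the less stable product often
appears first \cite{Ost97}, and Stranski and Totomanow proposed that
the product is selected by the lowest barrier \cite{ST33}. This leaves
open the question of when the lowest barrier is that to the less
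stable product.

The effect of a metastable fluid-fluid transition on crystal
nucleation was studied by ten Wolde and Frenkel \cite{tWF97},
Talanquer and Oxtoby \cite{TO98} and Sear \cite{Sear01}. Tavassoli and
Sear \cite{TS02} compared the two routes in a Landau model in which
the nucleus is a core surrounded by a fringe. For several sets of
parameters they computed the direct barrier numerically, and compared
it with a classical estimate of the barrier to the intermediate phase.
They found that either can be the lower, and that the barrier to the
stable phase drops once the intermediate phase has formed. They also
found that their solution disappears before the spinodal.

Gr\'an\'asy and Oxtoby \cite{GO00} had found a change of route, and a
merging of two composite nuclei, for a free energy made of three
parabolas. Santra, Singh and Bagchi \cite{SSB13} extended such
calculations to several intermediate phases. Competing routes have
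also been computed in more detailed models \cite{LN06,TG07}, recently
for aging condensates \cite{QLZ26}. Each of these calculations applies
to one choice of free energy. General formulas are available in the
capillarity approximation; see Iwamatsu \cite{Iwa11} and Eaton
{\it et al.} \cite{ESBP21}. Brown and Dahlen \cite{BD11} treated the
equivalent problem of vacuum decay. They gave the direct barrier, and
the condition for the direct solution to exist, for thin interfaces.
They also argued that direct solutions disappear in pairs, and only
when they are no longer the lowest. Beyond the thin-interface limit,
Brown \cite{Bro18} proved that a single barrier lies between two
classical expressions. However, the ratio of these expressions
diverges at a spinodal. To our knowledge, no general bound on the
direct barrier in terms of the exact barriers of the separate steps
has been given.

Here we derive such a bound. Let $\Delta F_1$ be the exact barrier
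from the parent to the intermediate phase, and $\Delta F_2$ that from
the intermediate to the stable phase. Let $g_1$ and $g_2$ be the
pressure differences which drive these steps. We show that every
direct critical nucleus has a free energy $\Delta F^*$ which satisfies
\begin{equation} \label{main3}
\left[(g_1+g_2)^2\Delta F^*\right]^{1/3} >
\left[g_1^2\Delta F_1\right]^{1/3}+\left[g_2^2\Delta F_2\right]^{1/3}.
\end{equation}
There is no small parameter, and the shapes of the wells in the free
energy are arbitrary. For planar interfaces at three-phase coexistence
a theory with one order parameter is known to obey Antonov's rule,
that one tension is the sum of the other two \cite{Wid75,RW82}.
Eq.~(\ref{main3}) says that for critical nuclei the deviation from
this rule always has the same sign. It gives a criterion for Ostwald's
rule which involves only the separate steps, and we show that the
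criterion is sharp.

The next section defines the models and the barriers. Section
\ref{techniques} contains the two tools that we need. Eq.~(\ref{main3})
and its consequences are proved in section \ref{results}, and we end
with a conclusion.

\section{Theory} \label{theory}

\subsection{Nucleation of a stable phase}

Free energies are in units of $kT$. In a parent phase with order
parameter $m_b$, the excess free energy of a profile $m({\bf r})$ is
\cite{CH59}
\begin{equation} \label{functional}
\Delta F=K+U,\qquad K=\int\kappa(\nabla m)^2d{\bf r},\qquad
U=\int\Delta\omega(m)\,d{\bf r}.
\end{equation}
Here $\kappa>0$ is a constant, $\omega(m)$ is the grand potential per
unit volume, and $\Delta\omega=\omega(m)-\omega(m_b)$. The phases are
at $m_0<m_1<\dots<m_n$, and their pressures are $P_i=-\omega(m_i)$.
We treat two kinds of model together.

In a {\it smooth model}, $\omega$ is a smooth function with minima at
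the $m_i$, where $\omega''>0$. It has one stationary point between
each pair of neighbouring minima.

In a {\it core model}, the same holds up to $m_{n-1}$. Then $\omega$
rises smoothly, with $\omega'>0$, up to a value $m_n=m_c$, at which it
drops discontinuously to $-P_n<-P_{n-1}$. The region $r\le r_c$ in
which $m=m_c$ is the core and the rest is the fringe. The model of
Ref.~\cite{TS02} is a core model with $n=2$.

A critical nucleus in phase $0$ is a non-constant spherical profile
with values in $[m_0,m_n]$, which tends to $m_0$ at large $r$ and
satisfies
\begin{equation} \label{EL}
2\kappa\left(m''+\frac{2}{r}m'\right)=\omega'(m),\qquad r>r_c .
\end{equation}
If there is no core then $r_c=0$ and $m'(0)=0$. If there is a core
then $\Delta F$ must also be stationary with respect to $r_c$. This
gives
\begin{equation} \label{corecond}
\kappa m'(r_c)^2-\omega(m_c^-)=P_n ,
\end{equation}
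where $\omega(m_c^-)$ is the limit from below. As $\omega''(m_0)>0$,
the profile and its slope decay exponentially.

We will work with the normal component of the pressure tensor,
\begin{equation} \label{pressure}
p(r)=\kappa m'^2-\omega(m),\qquad p'=-\frac{4\kappa m'^2}{r},
\end{equation}
where the second equation follows from Eq.~(\ref{EL}).
Eq.~(\ref{corecond}) says that $p$ is continuous at $r_c$. Outside the
core $p$ decreases strictly, to $P_0$.

It follows that $m'<0$ for all $r>r_c$. To see this, suppose that
$m'=0$ at some radius. There $m''\ne0$, as otherwise $m$ would be
constant. The profile cannot return to the same value of $m$ farther
out, because $p$ would be no smaller there. This excludes a minimum,
including one at $r=0$, and a maximum would have to be preceded by a
minimum.

The free energy density is $2\kappa m'^2-(p-P_0)$. Using
Eq.~(\ref{pressure}) in the first term and integrating the second by
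parts gives the standard formula \cite{RW82}
\begin{equation} \label{moment}
\Delta F^*=\frac{2\pi}{3}\int_0^\infty r^3|p'|\,dr=\frac{2}{3}K .
\end{equation}

We have a nucleus of phase $k$ if $m_{k-1}<m(0)\le m_k$, and we call
it {\it direct} if $k\ge2$. Phases beyond $k$ then play no part, so we
may take $k=n$. Note that $p(0)\le P_n$. With a core this is an
equality. Without one $\omega'(m(0))=6\kappa m''(0)<0$, so $m(0)$ lies
on the slope which descends to $m_n$. The Gibbs surface tension
$\sigma^*$ of the nucleus is defined by
\begin{equation} \label{gibbs}
\Delta F^*=\frac{16\pi\sigma^{*3}}{3g^2},\qquad g=P_n-P_0 .
\end{equation}

\subsection{Nucleation in a single step}

Step $i$ joins phases $i-1$ and $i$, and we write $g_i=P_i-P_{i-1}$.
If $g_i\ne0$ we take as the parent whichever of the two phases has the
lower pressure. If this is phase $i$, the definitions above apply with
the sign of $m$ reversed. The barrier $\Delta F_i$ is the lowest free
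energy of a critical nucleus with values in $[m_{i-1},m_i]$. Its Gibbs
tension $\sigma_i$ and critical radius $R_i$ are defined by
\begin{equation} \label{gibbsi}
\Delta F_i=\frac{16\pi\sigma_i^3}{3g_i^2},\qquad
R_i=\frac{2\sigma_i}{|g_i|}.
\end{equation}
Eqs.~(\ref{gibbs},\ref{gibbsi}) are definitions and involve no
approximation. Classical nucleation theory would replace $\sigma_i$ by
the tension of a planar interface. We will need the integrals
\begin{equation} \label{S}
S_i(P)=2\int_{m_{i-1}}^{m_i}\sqrt{\kappa\,[\omega(m)+P]_+}\;dm ,
\end{equation}
where $[z]_+=\max(z,0)$. If $g_i=0$ we set $\sigma_i=S_i(P_i)$, which
is the planar tension.

\section{Analytical Techniques} \label{techniques}

\subsection{The lowest critical nucleus}

Dilating a profile by a factor $\lambda$ changes its free energy to
$\lambda K+\lambda^3U$. When $U<0$ the maximum over $\lambda$ is
\begin{equation} \label{Phi}
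\Phi[m]=\left(\frac{4K^3}{-27U}\right)^{1/2}.
\end{equation}
For smooth models the following is known \cite{CGM78,BL83,JT03}. We
give the argument because we also need it with a core.

\medskip\noindent
{\bf Lemma 1.} {\it Confine $m$ between the parent phase and a phase
of higher pressure, and consider monotonic spherical profiles which
tend to $m_b$. The minimum of $\Phi$ over those with $U<0$ is attained.
It equals the lowest free energy of a critical nucleus in this
interval.}

\medskip
Take a minimising sequence, dilated so that $K=1$. The Cauchy--Schwarz
inequality gives $|m(r)-m_b|\le(4\pi\kappa r)^{-1/2}$, so
$\Delta\omega\ge0$ outside a fixed sphere. A subsequence converges at
each $r>0$ to a profile with $K\le1$. In both kinds of model $\omega$
is lower semicontinuous, so by Fatou's lemma $U$ does not increase in
the limit. The limit is therefore a minimiser.

Dilate the minimiser so that $K=-3U$. Then $\Phi=\Delta F$ and
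$\partial\Phi/\partial K=\partial\Phi/\partial U=1$, so $\Phi$ and
$\Delta F$ have the same first variation. The constraints do not
restrict variations in the fringe. Indeed, continue $\omega$ as a
constant beyond each minimum which ends the interval. A varied profile
can then be cut off at these minima and rearranged monotonically,
which preserves $U$ and does not raise $K$. So Eq.~(\ref{EL}) holds.
If there is a core, varying its radius gives Eq.~(\ref{corecond}). If
there is none, the solution is bounded and hence regular at the
origin. Thus the minimiser is a critical nucleus. It is the lowest,
because by Eq.~(\ref{moment}) every critical nucleus has $K=-3U$ and
so $\Delta F^*=\Phi$. This proves the lemma.

\subsection{Sliding a profile}

Let $\mu(x)$ be a continuous, monotonic, piecewise smooth profile on
the whole line, with values in the interval of Lemma 1. We require
that $\mu-m_b$ and $\mu'$ vanish at least exponentially as
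$x\to+\infty$, and that $\tau=2\kappa\mu'^2$ is integrable. Sliding
the profile outwards generates the droplets $m(r)=\mu(r-s)$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $w(x)\ge0$, with $0<\int w\,dx<\infty$, satisfy
\begin{equation} \label{hyp}
\kappa\mu'(x)^2-\omega(\mu(x))\ \ge\ -\omega(m_b)+\int_x^\infty w\,dx' .
\end{equation}
Then the free energy of the droplets tends to $-\infty$ as
$s\to\infty$, and for every $s$
\begin{equation} \label{slide}
\Delta F\le\frac{16\pi}{3}\int_{\tau>0}\frac{\tau^3}{w^2}\,dx .
\end{equation}
The lowest critical nucleus obeys the same bound. Equality requires
that, for some $s$, $x+s=2\tau/w$ wherever $\tau>0$.}

\medskip
By Eq.~(\ref{hyp}) the free energy density is at most
$\tau-\int_x^\infty w\,dx'$. We integrate this over space and exchange
the order of integration in the second term. This gives
\begin{equation} \label{slices}
\Delta F\le\int_{-s}^\infty
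\left[4\pi(x+s)^2\tau-\frac{4\pi}{3}(x+s)^3w\right]dx ,
\end{equation}
which tends to $-\infty$ at large $s$. The integrand is the classical
free energy of a droplet of radius $x+s$. Its maximum over the radius
is $16\pi\tau^3/3w^2$, reached only at $x+s=2\tau/w$. This proves
Eq.~(\ref{slide}).

Now start from a value of $s$ at which the droplet is non-uniform but
everywhere close to $m_b$. There $K+3U>0$, whereas $K+3U<0$ once
$\Delta F<0$. At some $s$ in between $K=-3U>0$, and so $\Delta F=\Phi$.
By Lemma 1 this is at least the free energy of the lowest critical
nucleus, which completes the proof.

Brown \cite{Bro18} obtained his upper bound by sliding one particular
profile. The integral in Eq.~(\ref{slide}) is closely related to the
tunnelling potential action of Espinosa \cite{Esp18}. What we exploit
here is the freedom to choose $\mu$ and $w$ separately.

\subsection{Classical bounds}

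We will use the three-dimensional form of Brown's bounds. For $g_i>0$
they are
\begin{equation} \label{brown}
S_i(P_{i-1})\le\sigma_i\le S_i(P_i).
\end{equation}
For the upper bound, let $\kappa\mu'^2=\omega(\mu)+P_i$ until $\mu$
reaches $m_{i-1}$. Then $\int\tau\,dx=S_i(P_i)$, and Lemma 2 applies
with $w=g_i\tau/S_i(P_i)$. For the lower bound, note that on any range
of $r$ in a critical nucleus, Eq.~(\ref{pressure}) and H\"older's
inequality give
\begin{equation} \label{holder}
2\int\sqrt{\kappa(\omega+p)}\,|dm|=\frac12\int r|p'|\,dr\le
\frac12\left(\int r^3|p'|\,dr\right)^{1/3}
\left(\int|p'|\,dr\right)^{2/3}.
\end{equation}
Apply this to the whole nucleus of step $i$. The right-hand side is at
most $\sigma_i$. The left-hand side is at least $S_i(P_{i-1})$, because
$p\ge P_{i-1}$ and because $\omega+P_{i-1}<0$ between $m(0)$ and $m_i$.

When $P_0<P_1<P_2$, the construction for the upper bound also applies
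to the interval $[m_0,m_2]$. So the lowest barrier out of phase $0$
satisfies
\begin{equation} \label{upper}
\Delta F_{\min}\le\frac{16\pi}{3g^2}\left[S_1(P_2)+S_2(P_2)\right]^3 .
\end{equation}

\section{Results} \label{results}

\subsection{The direct barrier and the barriers of the steps}

{\bf Result 1.} {\it In any smooth or core model, every direct
critical nucleus of phase $n$ in phase $0$ has
\begin{equation} \label{main}
\sigma^*>\sigma_1+\sigma_2+\dots+\sigma_n .
\end{equation}
The intermediate phases may be more or less stable than the parent, in
any order.}

\medskip
For $n=2$ and $g_1\ne0$ this is Eq.~(\ref{main3}). To prove it we cut
the direct nucleus into layers, and slide each layer separately.

Let $m(r_i)=m_i$ for $0<i<n$, and set $r_0=\infty$ and $r_n=0$. Layer
$i$ is the region $r_i<r<r_{i-1}$. We write $p_i=p(r_i)$ for $i<n$,
and define $p_n=P_n\ge p(0)$. By Eq.~(\ref{pressure}), $p_i\ge P_i$
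for all $i$. Let
\begin{equation} \label{layers}
\delta_i=p_i-p_{i-1}>0,\qquad
W_i=\frac{2\pi}{3}\int_{r_i}^{r_{i-1}}r^3|p'|\,dr ,
\end{equation}
so that $\sum\delta_i=g$ and $\sum W_i=\Delta F^*$. We claim that
\begin{equation} \label{layerbound}
\frac{16\pi}{3}\sigma_i^3\le W_i\,\delta_i^2 .
\end{equation}
We write $\theta=|g_i|/\delta_i$ and consider three cases.

First let $g_i>0$. This is always so for $i=n$, since
$P_n\ge p(0)>p_{n-1}\ge P_{n-1}$. On the layer we take $\mu(x)=m(x)$
and $w=\theta|p'|$. On either side of it we continue $\mu$ as a
constant and take $w=0$. On the layer, Eq.~(\ref{hyp}) reads
\begin{equation} \label{affine}
p\ge P_{i-1}+\theta\,(p-p_{i-1}).
\end{equation}
At $p=p_{i-1}$ this says $p_{i-1}\ge P_{i-1}$, and at $p=p_i$ it says
$p_i\ge P_i$. Both sides are linear in $p$, so it holds throughout the
layer. For $x>r_{i-1}$, Eq.~(\ref{hyp}) is an equality. For $x<r_i$ it
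is an equality if $i<n$, and it is Eq.~(\ref{affine}) at $p=p(0)$ if
$i=n$. As $\tau=r|p'|/2$, Lemma 2 gives $\Delta F_i\le W_i/\theta^2$.
This is Eq.~(\ref{layerbound}).

Next let $g_i<0$, so that the parent of the step is phase $i$. We turn
the layer inside out, taking $\mu(x)=m(-x)$ and $w=\theta|p'(-x)|$,
continued as before. The right-hand side of Eq.~(\ref{hyp}) is at most
$P_i+|g_i|=P_{i-1}$. On the layer the left-hand side is
$p\ge p_{i-1}\ge P_{i-1}$, and off the layer the two sides are equal.
So again $\Delta F_i\le W_i/\theta^2$.

Finally, if $g_i=0$ then Eq.~(\ref{layerbound}) follows from
Eq.~(\ref{holder}) applied to the layer, on which $p\ge P_i$.

For $i=1$, Eq.~(\ref{layerbound}) is strict. In the first case
equality would need $r+s=r/\theta$ throughout the layer, but
$\theta<1$ because $\delta_1=g_1+\kappa m'(r_1)^2$. In the second it
would need $s-r=r/\theta$, and in the third it would need $r$ to be
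constant. We now sum over the layers and use H\"older's inequality,
\begin{equation}
\left(\frac{16\pi}{3}\right)^{1/3}\sum_i\sigma_i
<\sum_iW_i^{1/3}\delta_i^{2/3}
\le\Big(\sum_iW_i\Big)^{1/3}\Big(\sum_i\delta_i\Big)^{2/3}
=\left(g^2\Delta F^*\right)^{1/3}.
\end{equation}
This proves Result 1.

\subsection{Ostwald's step rule}

{\bf Result 2.} {\it Consider three phases in any smooth or core model.

(a) Every direct nucleus has $\Delta F^*>\Delta F_2$.

(b) Let $g_1,g_2>0$. Every direct nucleus has
$\Delta F^*>\max(\Delta F_1,\Delta F_2)$ if
\begin{equation} \label{criterion}
\left(1+\frac{\sigma_2}{\sigma_1}\right)^3\ge
\left(1+\frac{g_2}{g_1}\right)^2 .
\end{equation}
In particular this is so if $R_2\ge\frac23R_1$.

(c) Let $g_1,g_2>0$. There is no direct nucleus if
$R_2\ge2S_1(P_2)/g_1$.}

\medskip
Since $p_1>P_1$, we have $\delta_1>g_1$ and $\delta_2<g_2$.
Eq.~(\ref{layerbound}) then gives
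$\Delta F^*>W_2\ge(g_2/\delta_2)^2\Delta F_2>\Delta F_2$, which is (a).

For (b), write $X=\sigma_2/\sigma_1$ and $Y=g_2/g_1$. Result 1 gives
$\Delta F^*/\Delta F_1>(1+X)^3/(1+Y)^2$. If $R_2\ge\frac23R_1$ then
$X\ge\frac23Y$, and so $(1+X)^{3/2}\ge1+\frac32X\ge1+Y$.

For (c), note that $r\le r_1$ in the inner layer. Hence
$W_2\le2\pi r_1^3\delta_2/3$, and Eq.~(\ref{layerbound}) gives
$2\sigma_2\le r_1\delta_2$. In the outer layer $r\ge r_1$, and the
equality in Eq.~(\ref{holder}) gives $r_1\delta_1\le2S_1(P_2)$. A
direct nucleus therefore has $R_2<r_1<2S_1(P_2)/g_1$, which proves (c).

Part (a) shows that the drop in the barrier found in Ref.~\cite{TS02}
occurs for every free energy of our class. Whenever the intermediate
phase nucleates more easily than the stable phase, both barriers on
the two-step route are below the direct one. For thin interfaces, (c)
reduces to the condition $R_2\ge R_1$ of Ref.~\cite{BD11}.

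The proof of (b) extends to any ladder $P_0<P_1<\dots<P_n$. To compare
step $i$ with a jump from phase $i-1$ to phase $k$, take
$X=(\sigma_{i+1}+\dots+\sigma_k)/\sigma_i$ and
$Y=(g_{i+1}+\dots+g_k)/g_i$. We conclude that {\it if
$R_j\ge\frac23R_i$ for all $j>i$, then at every stage the lowest
barrier leads to the next phase.} This is Ostwald's rule in its
complete form.

These results are sharp, even within the model of Ref.~\cite{TS02}.
In its fringe
\begin{equation} \label{landau}
\omega(m)=\tfrac12atm^2+bm^4-hm ,
\end{equation}
with $a,b>0$ and $t=T-T_c<0$, and $g=-\Delta\omega_{core}$ is an
independent parameter. The two fluid phases coexist at $h=0$, where
$m=\pm m_{co}$ with $m_{co}^2=-at/4b$. Their planar tension is
$\sigma_\infty=\frac83\sqrt{\kappa b}\,m_{co}^3$. At $h=0$ we also have
$S_2(P_1)=\sigma_\infty(z-1)^2(z+2)/4$, where $z=m_c/m_{co}$.

Take any $X,Y>0$ with $(1+X)^3<(1+Y)^2$. Choose $z>1$ so that
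$(z-1)^2(z+2)/4=X$, set $g=(1+Y)g_1$, and let $h\to0^+$. By
Eq.~(\ref{brown}), $\sigma_1\to\sigma_\infty$ and
$\sigma_2\to X\sigma_\infty$. By Eq.~(\ref{upper}),
\begin{equation} \label{sharp}
\limsup_{h\to0^+}\frac{\Delta F_{\min}}{\Delta F_1}\le
\frac{(1+X)^3}{(1+Y)^2}<1 .
\end{equation}
So for small $h$ the lowest nucleus is direct. By
Eqs.~(\ref{main},\ref{sharp}) it has
$\sigma^*/(\sigma_1+\sigma_2)\to1$. Thus Eq.~(\ref{main}) cannot be
improved by any constant factor. Also, Ostwald's rule fails in systems
arbitrarily close to any pair of ratios which violates
Eq.~(\ref{criterion}). Taking $X/Y<2/3$ and $Y$ small shows that the
constant $2/3$ cannot be lowered.

\subsection{The Landau model at any temperature below the critical point}

We now classify the routes for Eq.~(\ref{landau}). The spinodal is at
$h_s=8bm_{co}^3/3\sqrt3$. We take $0<h<h_s$ and $m_c>2m_{co}/\sqrt3$,
so that $m_c>m_1$ throughout. With $u=m-m_0$,
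\begin{equation} \label{cubic}
\omega'=4b\,u(u-\alpha)(u-\beta),\qquad 0<\alpha<\beta/2 ,
\end{equation}
where $\beta=m_1-m_0$. The correlation length is
$\xi=(\kappa/2b\alpha\beta)^{1/2}$, and we write
$A=\Delta\omega(m_c^-)$. At the spinodal $\alpha$ vanishes as
$(h_s-h)^{1/2}$, while $\beta\to\sqrt3\,m_{co}$ and $A$ stays finite.

\medskip\noindent
{\bf Result 3.} {\it There are thresholds $g_e$ and $g_\times$, with
$g_1<g_e\le g_\times<\infty$, which have the following properties.

(a) There is no direct nucleus for $g<g_e$, and there are at least two
for $g>g_e$.

(b) For $g<g_\times$ both barriers of the two-step route are lower
than that of any direct nucleus. For $g>g_\times$ the lowest nucleus
is direct. The boundary is
\begin{equation} \label{gx}
g_\times=\inf\ \frac{3}{4\pi r_c^3}
\left[U_f+\frac{4K^3}{27\,\Delta F_1^2}\right],
\end{equation}
where $U_f$ is the fringe part of $U$, and the infimum is over
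monotonic profiles with a core.

(c) When $\alpha\le\beta/13$,
\begin{equation} \label{ge}
g_e>\frac{b\beta^3(m_c-m_1)^2}{1250\,\alpha}-A .
\end{equation}
So at any fixed $g$ there is a range of $h$ below the spinodal in
which no direct nucleus exists.}

\medskip
We begin with (b). By Eq.~(\ref{Phi}), a profile with a core has $U<0$
and $\Phi<\Delta F_1$ exactly when $g$ exceeds the expression which is
minimised in Eq.~(\ref{gx}). For $g>g_\times$, Lemma 1 therefore gives
a nucleus below $\Delta F_1$, and this must be direct. For
$g<g_\times$ any direct nucleus has $\Delta F^*=\Phi>\Delta F_1$, and
$\Delta F^*>\Delta F_2$ by Result 2(a).

For (a) we need bounds on the size of a direct nucleus. Between $r_c$
and $r_1$ we have $\omega'>0$, so $r^2|m'|$ decreases. Integrating
$|m'|$ gives $m_c-m_1\le r_c|m'(r_c)|$. By Eq.~(\ref{corecond}),
\begin{equation} \label{rcmin}
r_c^2\ge\frac{\kappa(m_c-m_1)^2}{g+A}.
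\end{equation}

Next we show that the radius $\rho$ at which $u=\alpha/4$ is bounded
when $g$ is. The slope is bounded, because
$\kappa m'^2\le\Delta\omega+g$. By Eq.~(\ref{pressure}),
$r(p-P_0)\le4\kappa\int m'^2dr$, and this is at most a constant $C$.
Let $u_1$, between $\alpha$ and $\beta$, be the point where
$\Delta\omega=-g_1/2$. There $p-P_0\ge g_1/2$, so $u_1$ is reached at
$r\le2C/g_1$. The function $y=r(u-\alpha)$ obeys
\begin{equation} \label{sturm}
y''=-\frac{2b}{\kappa}\,u(\beta-u)\,y .
\end{equation}
Between $u_1$ and $\alpha$ we have $y>0$ and
$u(\beta-u)\ge\alpha(\beta-u_1)$. Sturm's comparison theorem then
bounds the distance over which $u$ falls from $u_1$ to $\alpha$. The
distance from $\alpha$ to $\alpha/4$ is bounded too, because there
$\kappa m'^2\ge\Delta\omega$, which is bounded away from zero. So
$\rho$ is bounded.

Now $\omega$ is strictly convex for $0\le u\le\alpha/4$. Hence for each
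$\rho>0$, Eq.~(\ref{EL}) has exactly one decaying solution in this
range with $u(\rho)=\alpha/4$, and it depends continuously on $\rho$.
Continue this solution inwards. Let $I$ be the set of $\rho$ for which
it reaches $m_c$ at some $r_c>0$, with $m'<0$ for all $r\ge r_c$. This
set is open, and $G(\rho)=\kappa m'(r_c)^2-A$ is continuous on it.
Direct nuclei correspond one to one to the solutions of $G(\rho)=g$,
and $I$ is not empty by (b).

The sets on which $G\le g$ are compact. Indeed, on such a set $\rho$
is bounded above, $r_c$ is bounded below and the slopes are bounded.
A limit of such solutions is therefore monotonic and reaches $m_c$ at
a positive radius. Its slope is not zero there, since
$m_c-m_1\le r_c|m'(r_c)|$. Nor is it zero elsewhere, since a monotonic
solution with $m'=0$ has $m''=0$ and is constant. So the limit belongs
to $I$. It follows that $G$ tends to infinity at both ends of each
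interval of $I$. Thus $G$ attains a minimum $g_e$, and takes every
larger value at least twice. We have $g_e>g_1$ because
$p(r_c)>p_1>P_1$, and then $g_\times\ge g_e$ by (b). This proves (a).

For (c), let $r_\alpha$ be the radius at which $u=\alpha$. Beyond it
$v=ru$ obeys $v''\le v/\xi^2$. So $(v'+v/\xi)e^{-r/\xi}$ decreases to
zero, and $v'\ge-v/\xi$. As $y=v-\alpha r$, this gives
$-y'(r_\alpha)\le\alpha(1+r_\alpha/\xi)$.

Let $\tilde r>r_c$ be the radius at which $u=\beta-\alpha$, and let
$L=r_\alpha-\tilde r$. Between these radii $u(\beta-u)\ge\alpha\beta/2$.
Eq.~(\ref{sturm}) and Sturm's theorem give $L\le c\,\xi$, with
$c=\sqrt2\pi$. Also $y$ is concave there, so
\begin{equation}
\tilde r(\beta-2\alpha)=y(\tilde r)\le-L\,y'(r_\alpha)\le
c\,\alpha\tilde r+c(1+c)\,\alpha\xi .
\end{equation}
For $\alpha\le\beta/13$ this gives $r_c<\tilde r<50\,\alpha\xi/\beta$.
Together with Eq.~(\ref{rcmin}) it proves Eq.~(\ref{ge}).

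The pairing in (a), and the inequality $g_e\le g_\times$, confirm for
this model the picture of Refs.~\cite{GO00,BD11}. Part (c) shows that
a loss of the solution, as seen in Ref.~\cite{TS02}, occurs for all
parameter values. It also rules out the divergence at the spinodal,
inferred there, of the excess order parameter
$\Delta m^*=\int u\,d{\bf r}$. To see this, fix $g$ and $h_0>0$. By (c),
direct nuclei with $h\ge h_0$ occur only where $\alpha$ is bounded away
from zero. There our bound on $\rho$ is uniform. Beyond $\rho$ we have
$v''\ge9v/16\xi^2$, so the decay is uniformly exponential. Hence
$\Delta m^*$ is bounded.

In Ref.~\cite{TS02}, $h$ is raised at fixed $g$ until a barrier falls
to $30kT$. Both $\Delta F_1$ and $\Delta F_{\min}$ decrease strictly
with $h$. This follows from Lemma 1, because raising $h$ and cutting
off the profile at the new $m_0$ lowers $U$ and does not raise $K$.
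So let $h_I$ be the field at which $\Delta F_1=30$. The stable phase
forms directly if $g>g_\times(h_I)$, and in two steps if
$g<g_\times(h_I)$.

\subsection{Near the critical point}

Let $\Delta F_{cp}(g)$ be the infimum of $\Phi$ at $t=h=0$. It is
positive, because $K\ge4\pi\kappa m_c^2r_c$ and $-U\le4\pi gr_c^3/3$.
It is continuous in $g>0$, because $\Delta F_{cp}^{-2}$ is a finite
supremum of linear functions of $g$.

\medskip\noindent
{\bf Result 4.} {\it Fix $g>0$ and $m_c>0$, and define
\begin{equation} \label{hx}
h_\times=\left[\frac{2048\,\pi(\kappa b)^{3/2}m_{co}^7}
{81\,\Delta F_{cp}}\right]^{1/2}\propto|t|^{7/4}.
\end{equation}
For any $\epsilon>0$ and small enough $|t|$, the lowest nucleus is
direct for $0<h<(1-\epsilon)h_\times$. The two-step route has the
lower barriers for $(1+\epsilon)h_\times<h<h_s$.}

\medskip
As $h_\times/h_s\propto|t|^{1/4}$, Ostwald's rule holds over almost
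all of the metastable range of $h$ near the critical point.

First we bound $\Delta F_{\min}$ from above. At the critical point,
$\Delta F_{cp}$ is approached by profiles $\phi$ which vanish outside
a sphere. (Replace any $\phi$ by $m_c[\phi-\eta]_+/(m_c-\eta)$ and let
$\eta\to0$.) The trial profile $m=m_0+(1-m_0/m_c)\phi$ then gives
$\Delta F_{\min}\le\Delta F_{cp}+o(1)$ as $t\to0$, uniformly in
$0<h<h_s$.

Next we bound the direct barrier from below. Write a profile of the
second step as $m=m_1+\lambda\phi$, with $\lambda=1-m_1/m_c$. For
$m\ge m_1$ in the fringe, $\omega(m)-\omega(m_1)\ge b(m-m_1)^4$. As
$g_2<g$, Eq.~(\ref{Phi}) gives
$\Delta F_2\ge\lambda\,\Delta F_{cp}(g/\lambda^4)$. By Result 2(a),
every direct nucleus has $\Delta F^*>\Delta F_{cp}-o(1)$, again
uniformly.

It remains to compare $\Delta F_1$ with $\Delta F_{cp}$. We have
$g_1=\int_0^h(m_1-m_0)\,dh$, and by scaling $S_1(P_0)/\sigma_\infty$
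and $S_1(P_1)/\sigma_\infty$ depend only on $h/h_s$. When $h/h_s\to0$
we have $g_1/2m_{co}h\to1$, and $\sigma_1/\sigma_\infty\to1$ by
Eq.~(\ref{brown}). Hence
\begin{equation} \label{F1}
\Delta F_1=\frac{16\pi\sigma_\infty^3}{3(2m_{co}h)^2}\,[1+o(1)]
=\Delta F_{cp}\left(\frac{h_\times}{h}\right)^2[1+o(1)].
\end{equation}
This decides the comparison up to any fixed multiple of $h_\times$.
For all $h<h_s$, $S_1(P_1)/\sigma_\infty$ is bounded and
$g_1\ge m_{co}h$. So $\Delta F_1$ is at most a constant times
$(h_\times/h)^2$, which decides it for larger $h$. This proves Result 4.
Note that the classical estimate in Ref.~\cite{TS02} has $h$ in place
of the pressure difference $2m_{co}h$ of Eq.~(\ref{F1}).

\subsection{Several order parameters}

With several order parameters Result 1 can fail, because an interface
can avoid the intermediate phase, as in partial wetting \cite{RW82}.
A form of Result 2(a) survives if the order parameters favour each
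other. Let $m$ have components $m^j$, with gradient term
$\sum_j\kappa_j(\nabla m^j)^2$. Let $\omega$ be smooth, with
$\partial_j\partial_k\omega\le0$ for $j\ne k$. An example is a density
and a non-negative crystallinity, coupled by minus their product. Let
$m_0$ and $m_1$ be non-degenerate minima with $m_0^j\le m_1^j$ for all
$j$.

\medskip\noindent
{\bf Result 5.} {\it Suppose that a spherical critical nucleus in
phase $0$ has non-increasing components, and that $m^j(0)>m_1^j$ for
some $j$. Then phase $1$ can decay along a path with $m^j\ge m_1^j$ for
all $j$, on which its excess free energy never exceeds the barrier
$\Delta F^*$ of this nucleus.}

\medskip
The derivations of Eqs.~(\ref{moment}) and (\ref{slices}) hold for any
number of components. Take $\mu^j=\max(m^j,m_1^j)$, continued as a
constant to $x<0$. Let $\tau=2\sum_j\kappa_j(d\mu^j/dr)^2$ and
$q=\tau/2-\omega(\mu)$. Wherever $\mu^j$ varies it equals $m^j$, while
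the other components of $\mu$ are at least those of $m$. So there
$\partial_j\omega(\mu)\le\partial_j\omega(m)$, and the Euler--Lagrange
equations give
\begin{equation}
q'=\sum_j\frac{d\mu^j}{dr}
\left[\partial_j\omega(m)-\partial_j\omega(\mu)\right]
-\frac{2\tau}{r}\le-\frac{2\tau}{r}.
\end{equation}
At a kink of $\mu$, $q$ jumps downwards, and at large $r$ it tends to
$P_1$. Thus Eq.~(\ref{hyp}) holds, with phase $1$ as the parent, for
$w=2\tau/r$. The free energy of the sliding droplets tends to
$-\infty$. By Eq.~(\ref{slide}) it never exceeds
$\frac23K[\mu]\le\frac23K[m]=\Delta F^*$, which proves Result 5.

\section{Conclusions}

We have related the barrier to direct nucleation to the exact barriers
of the steps which it bypasses. With one order parameter, the Gibbs
tension of the direct nucleus exceeds the sum of those of the steps,
however diffuse the nuclei are. This limits how far wetting by
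intermediate phases can lower a barrier. It also gives the sharp
sufficient condition Eq.~(\ref{criterion}) for Ostwald's rule, which
can be tested without finding the direct nucleus.

In the model of Tavassoli and Sear the route changes exactly once as
the driving force of the core increases. Near the critical point the
change occurs at a field proportional to $|t|^{7/4}$. Near the
spinodal there is no direct nucleus, and only the two-step route
remains.

These results are exact within square-gradient mean-field theory. The
exponent $7/4$ is a mean-field value, and is not expected to hold where
critical fluctuations dominate. Like Ref.~\cite{TS02}, we have compared
barriers and not rates. Kinetic prefactors can change the outcome when
the barriers are close or one kind of ordering is slow \cite{HW11}.

\end{document}
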